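% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}
\magnification1200
\TagsOnRight
\loadbold
\define\CC{\Bbb C}
\define\RR{\Bbb R}
\define\QQ{\Bbb Q}
\define\ZZ{\Bbb Z}
\define\fH{\frak H}
\define\fg{\frak g}
\define\cG{\Cal G}
\define\bdelta{\boldsymbol\delta}
\define\Tr{\operatorname{Tr}}
\define\Sp{\operatorname{Sp}}
\define\trdeg{\operatorname{tr\,deg}}
\define\trans#1{{}^t\!#1}
\topmatter
\title
On the differential field generated \\
by a single Siegel modular form
\endtitle
\endtopmatter
\document

\head
\S\,1. Statement of the results
\endhead

In genus one, a single function carries the whole transcendence degree
of the differential theory. By a theorem of Mahler~\cite{M}, if $f$ is
any non-constant modular function, then $f,f',f''$ are algebraically
independent, and $f'''$ is algebraic over them. In degree~$g$, Bertrand
and Zudilin~\cite{BZ} showed that the number $3$ becomes $2g^2+g$, but
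their theorem uses the derivatives of a full transcendence basis of the
field of modular functions. We prove that any one non-constant form
will do, that three differentiations suffice whatever the degree, and
that two do not always suffice.

\medskip

We fix an integer $g\ge1$ and an algebraically closed subfield $k$
of~$\CC$, and use the following notations.

\medskip
\bgroup
\leftskip=8mm \parindent=-\leftskip

$Z$ $=$ the space of complex symmetric matrices of order~$g$, of
dimension $n=g(g+1)/2$; $\fH_g\subset Z$ is the Siegel half space;

$\Gamma$ $=$ a congruence subgroup of $\Sp_{2g}(\ZZ)$;

$f$ $=$ a $k$-rational {\it meromorphic modular form\/} of weight
$w\in\ZZ$ for~$\Gamma$, that is, a quotient $F_1/F_2$ of holomorphic
modular forms with Fourier coefficients in~$k$. Modular functions
($w=0$) are included;

$(f|\gamma)(\tau)=\det(c\tau+d)^{-w}f(\gamma\tau)$ for
$\gamma=\bigl(\smallmatrix a&b\\c&d\endsmallmatrix\bigr)$, and
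$\Gamma_f=\{\gamma\in\Sp_{2g}(\RR):f|\gamma=f\}$;

$\bdelta$ $=$ the $n$ derivations
$\delta_{jj}=\frac1{\pi i}\partial/\partial\tau_{jj}$ and
$\delta_{jl}=\frac1{2\pi i}\partial/\partial\tau_{jl}$, $j<l$;

$L_r(f)$ $=$ the field generated over $k$ by the $\bdelta$-derivatives
of $f$ of order $\le r$ (including $f$ itself), and
$k\langle f\rangle=\bigcup_rL_r(f)$;

$M=M(\Gamma,k)$ $=$ the $\bdelta$-differential field generated by all
$k$-rational modular functions for~$\Gamma$.

\egroup
\medskip

Theorem~1 of~\cite{BZ} states that $\trdeg(M/k)=2g^2+g$, that $M$ is
finite over the field generated by the derivatives of order $\le2$ of
all modular functions, and that modular forms are algebraic over~$M$.
Our main result is the following.

\proclaim{Theorem 1}
For every non-constant meromorphic modular form $f$\rom, of any
degree\rom, weight and level\rom,
$$
\trdeg(L_3(f)/k)=2g^2+g.
$$
Hence $M(f)$ is a finite extension of $L_3(f)$\rom, and
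$k\langle f\rangle=L_4(f)$.
\endproclaim

The modular forms which lie in this field can be described exactly.

\proclaim{Theorem 2}
Let $f$ be as in Theorem~\rom1. Then $\Gamma$ has finite index
in~$\Gamma_f$. A $k$-rational meromorphic modular form $h$\rom, of any
weight and level\rom, belongs to $L_4(f)$ if and only if $h|\gamma=h$
for all $\gamma\in\Gamma_f$. If $\Gamma=\Sp_{2g}(\ZZ)$\rom, then
$\Gamma_f=\Gamma$ and $L_4(f)=M$.
\endproclaim

Thus in level one, every modular form is a rational function of the
derivatives of order $\le4$ of any given non-constant one.

The field $L_1(f)$ has only $n+1<2g^2+g$ generators. So the least order
at which the full transcendence degree is reached is always $2$ or~$3$.
Mahler's theorem and~\cite{BZ} suggest that it should always be~$2$.
This is false, and both values occur.

\proclaim{Theorem 3}
\rom{(i)} If $g=2$ and $f$ is the square of an even thetanull\rom, then
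$\trdeg(L_2(f)/k)\le9$. The order $3$ in Theorem~\rom1 therefore cannot
be lowered.

\rom{(ii)} Let $g\ge3$. Let $f$ be the square of an even
thetanull\rom, or a holomorphic form of level one whose Fourier
coefficients at $0$ and at $\operatorname{diag}(1,0,\dots,0)$ are both
non-zero \rom(for instance a Siegel Eisenstein series\rom). Then
$\trdeg(L_2(f)/k)=2g^2+g$ and $k\langle f\rangle=L_3(f)$.
\endproclaim

In one variable, the construction of automorphic forms from the
derivatives of a given one goes back to Rankin~\cite{Ra} and
Resnikoff~\cite{Re}. In several variables, Mok, Pila and Tsimerman
(\cite{MPT}, Theorem~1.2) extended the theorem of~\cite{BZ} to all
Shimura varieties, again for a full system of modular functions.
Fonseca~\cite{F} recast it in terms of a space of frames, which we use
in~\S\,2. The strong minimality theorems of~\cite{BCFN} and~\cite{PS}
imply the qualitative fact that the derivatives of {\it all\/} orders
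of one non-constant modular function have transcendence degree
$2g^2+g$. Counting then bounds the order needed by $2g^2+g-1$. What is
new in Theorem~1 is a bound which is independent of~$g$, and is the
best such bound.

The proof is elementary. If the transcendence degree of $L_3(f)$ is too
small, then at each point some element of the symplectic Lie algebra
annihilates $f$ up to order~$3$ (\S\,2). Such approximate symmetries
are familiar from Singer's work~\cite{Si} on homogeneous spaces.
Letting the point tend to the cusp, and taking initial forms as in
tropical geometry, we obtain an exponential polynomial with a zero of
order $\ge4$ (\S\,3). In \S\,4 we show that no such function exists.
Theorem~3 is proved in~\S\,5, and the questions left open are listed in
the Remark at the end of~\S\,4.

\head
\S\,2. Frames and approximate symmetries
\endhead

Fourier series with coefficients in $k$ which are linearly independent
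over $k$ remain so over~$\CC$, and $\bdelta$ preserves such series.
Transcendence degrees, and membership in the fields $L_r(f)$, are
therefore unchanged when $k$ is replaced by~$\CC$. From now on we take
$k=\CC$. Shrinking $\Gamma$, we also assume that it is a principal
congruence subgroup of level~$\ge3$. Recall that $\Gamma$ is Zariski
dense in $G=\Sp_{2g}(\CC)$.

Let $P\subset G$ be the parabolic subgroup $b=0$, and put
$$
\gamma_\tau=\pmatrix1&\tau\\0&1\endpmatrix,\qquad
\cG=\{\gamma_\tau p:\ \tau\in\fH_g,\ p\in P\},\qquad
B=\Gamma\backslash\cG.
$$
The set $\cG$ is connected and open in~$G$. It consists of the
$\gamma$ with $\gamma\cdot0\in\fH_g$. We regard $\bdelta$ as the
left-invariant vector fields on $\cG$ obtained by differentiating
$\gamma\gamma_\tau$ at $\tau=0$.

We use the following facts (see \cite{F}, \S\S\,1.2 and~1.4, and pull
back to level~$\Gamma$). The manifold $B$ is a smooth irreducible
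quasi-projective variety of dimension $2g^2+g$. It is the principal
$P$-bundle over $\Gamma\backslash\fH_g$ of those symplectic bases of de
Rham cohomology which are adapted to the Hodge filtration. The vector
fields $\bdelta$ are algebraic on~$B$.

Since $f$ is a rational section of a power of the Hodge line bundle,
$f^\#(\gamma):=(f|\gamma)(0)$ is a rational function on~$B$. By
construction,
$$
(\bdelta^\alpha f^\#)(\gamma)=\bigl(\bdelta^\alpha(f|\gamma)\bigr)(0),
\qquad
(\bdelta^\alpha f^\#)(\gamma_\tau)=(\bdelta^\alpha f)(\tau).
$$

\proclaim{Lemma 1 \rm(cf.~\cite{BZ}, \cite{F})}
The image of $\tau\mapsto\Gamma\gamma_\tau$ is Zariski dense in~$B$.
Hence $L_r(f)$ is isomorphic to the subfield of $\CC(B)$ generated by
the $\bdelta^\alpha f^\#$\rom, $|\alpha|\le r$.
\endproclaim

\demo{Proof}
The fibre of $B$ above $\Gamma\tau$ is $\gamma_\tau P$. The rational
map $\gamma\mapsto\gamma\,\gamma_{\gamma^{-1}\tau}$ from $G$ to this
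fibre is the identity on the fibre, so it is dominant. It sends the
Zariski dense set $\Gamma$ to points of the image. The closure of the
image thus contains every fibre.
\enddemo

It is convenient to use the variable $z=2\pi i\tau$, and to write $x\in
Z$ for a local coordinate centred at a point~$z$. We identify the Lie
algebra $\fg$ of $G$ with the space of triples $X=(a,b,c)$, where $a$
is any matrix of order $g$ and $b,c\in Z$. Differentiating
$h|\gamma$ at $\gamma=1$, and rescaling $b$ and $c$, we see that $X$
acts on germs $h(x)$ at $x=0$ by
$$
X\cdot h=\partial_\xi h+w\Tr(a+cx)\,h,
\qquad \xi=\xi(x)=b+ax+x\,\trans a+xcx,
\tag1
$$
where $\partial_\xi$ denotes differentiation along the vector
field~$\xi$.

\proclaim{Proposition 1}
Let $f$ be non-constant\rom, and holomorphic at the point~$z$.

\rom{(i)} If $X\cdot f(z+x)=0$ identically\rom, then $X=0$.

\rom{(ii)} If $\trdeg(L_r(f)/\CC)<2g^2+g$\rom, then
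$X\cdot f(z+x)=O(x^{r+1})$ for some $X\ne0$.
\endproclaim

\demo{Proof}
(i) The elements of $\fg$ which annihilate $f$ on $\fH_g$ form a
subspace stable under $\operatorname{Ad}\Gamma$, hence an ideal. This
ideal is not $\fg$, because $f$ is not constant. So it is zero. The
hypothesis says that it contains $\operatorname{Ad}(\gamma_\tau)X$.

(ii) By Lemma~1, the map $(\bdelta^\alpha f^\#)_{|\alpha|\le r}$ has
rank $<\dim B$ wherever it is holomorphic. Its derivative at
$\gamma_\tau$ in the direction $X$ is, up to normalisation, the $r$-jet
of $X\cdot f(z+x)$.
\enddemo

We end this section with some linear algebra. We identify $v\in Z$ with
the linear form $v(x)=\Tr(vx)$, and put
$$
a\cdot v=va+\trans a\,v,\qquad Q_{v,c}(x)=\Tr(vxcx).
$$
Let $D_a$ be the derivation along the vector field $ax+x\,\trans a$.
Then
$$
v(\xi)=v(b)+(a\cdot v)(x)+Q_{v,c}(x),
\qquad
D_av=a\cdot v,\qquad D_aQ_{v,c}=Q_{a\cdot v,c}+Q_{v,a\cdot c}.
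\tag2
$$

\proclaim{Lemma 2}
\rom{(i)} Let $T,c\in Z$ be non-zero. Then $Q_{T,c}\ne0$. If $Q_{T,c}$
is the square of a linear form\rom, then $T$ has rank one.

\rom{(ii)} Let $g\ge2$\rom, $x_0=x_{22}-x_{11}$\rom, and
$T=\operatorname{diag}(t_1,t_2,0,\dots,0)$ with $t_1t_2\ne0$ and
$t_1^2\ne t_2^2$. Suppose that $Q_{T,c}\equiv v^2$ modulo $x_0$\rom,
for a linear form~$v$. Then $v$ involves only $x_{11},x_{12},x_{22}$.
If $v=0$\rom, then $c=0$.
\endproclaim

\demo{Proof}
Write $v[\eta]=\trans\eta v\eta$ for a column vector~$\eta$.

(i) We have $Q_{T,c}(\eta\,\trans\eta)=T[\eta]\,c[\eta]$, which is a
non-zero polynomial. Suppose that $Q_{T,c}=v^2$ and that $T$ has rank
$\rho\ge2$. Then $T[\eta]$ is squarefree and divides $v[\eta]^2$, so
$v$ and $c$ are proportional to~$T$. But diagonalising $T$ shows that
$Q_{T,T}$ has rank $\rho(\rho+1)/2>1$, a contradiction.

(ii) Here $Q_{T,c}=t_1c[xe_1]+t_2c[xe_2]$, where $(e_j)$ is the
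standard basis. Let $c''=(c_{jl})_{j,l\ge3}$. On the subspace
$x_{11}=x_{12}=x_{22}=0$, the rank of $Q_{T,c}$ is twice that
of~$c''$. So $c''=0$. On $x_{11}=x_{22}=0$, the form then equals
$$
x_{12}\Bigl((t_1c_{22}+t_2c_{11})x_{12}
+2\sum_{j\ge3}(t_1c_{2j}x_{1j}+t_2c_{1j}x_{2j})\Bigr).
$$
As it is a square, $c_{1j}=c_{2j}=0$ for $j\ge3$. Consequently, modulo
$x_0$,
$$
Q_{T,c}\equiv(t_1c_{11}+t_2c_{22})x_{11}^2
+2(t_1+t_2)c_{12}x_{11}x_{12}+(t_1c_{22}+t_2c_{11})x_{12}^2,
$$
and both assertions follow.
\enddemo

For $T\in Z$, we shall often meet the polynomial
$$
p_T(X)=T(\xi)+w\Tr(a+cx),
$$
of degree $\le2$ in $x$ and with quadratic part $Q_{T,c}$. By
\thetag2 and Lemma~2\,(i),
$$
\text{if $(T,w)\ne(0,0)$ and $p_T(X)=0$, then $c=0$ and $a\cdot T=0$.}
\tag3
$$

\head
\S\,3. Degeneration at the cusp
\endhead

Let $f=F_1/F_2$ be non-constant. The Fourier series of $F_1$ and $F_2$
have the form $\sum a_ve^{v(z)}$, where $v$ runs through the positive
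semi-definite elements of a lattice $\Lambda$ of rational symmetric
matrices. Fix a real positive definite matrix $y$, and put
$\Lambda_y=\{v\in\Lambda:v(y)=0\}$.

Only finitely many exponents $v$ have $v(y)$ below a given bound. Let
$\nu_j(y)$ be the least value of $v(y)$ on the exponents of~$F_j$, and
let $F_j^*$ be the sum of the terms at which it is attained. Put
$$
\nu(y)=\nu_1(y)-\nu_2(y),\qquad f_0=F_1^*/F_2^*.
$$
Take $z$ in a small ball whose closure avoids the zeros of
$F_1^*F_2^*$. Expanding the logarithms, we get for all large real $s$
$$
f(z-sy)=e^{-s\nu(y)}f_0(z)\exp\Bigl(\sum_{t>0}e^{-st}u_t(z)\Bigr).
\tag4
$$
The series converges normally, and only finitely many of the {\it
levels\/} $t$ lie below any given bound. Each $u_t$ is the product of
$e^{v_t}$, where $v_t\in\Lambda$ and $v_t(y)=t$, by a rational function
of the $e^v$, $v\in\Lambda_y$. The function $f_0$ has the same shape.

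We choose $z$ so that $u_t(z)\ne0$ whenever $u_t\not\equiv0$. Finitely
many further generic conditions on $z$ will be imposed when needed. For
$X\in\fg$, define functions of $x$ near $0$ by
$$
\Theta_0(X)=\frac{X\cdot f_0(z+x)}{f_0(z+x)},\qquad
\Theta_t(X)=\partial_\xi u_t(z+x)\quad(t>0).
$$
By \thetag1 and \thetag4,
$$
\frac{X\cdot f(z-sy+x)}{f(z-sy+x)}=\sum_{t\ge0}e^{-st}\Theta_t(X).
\tag5
$$

\proclaim{Proposition 2}
Suppose that $\trdeg(L_r(f)/\CC)<2g^2+g$. Then there are finitely many
levels $t\ge0$\rom, and elements $X_t\in\fg$\rom, such that the
$\Theta_t(X_t)$ are not all zero\rom, and
$$
\sum_t\Theta_t(X_t)=O(x^{r+1}),\qquad
\Theta_{t'}(X_t)=0\quad\text{for all $t'<t$}.
\tag6
$$
\endproclaim

\demo{Proof}
By \thetag5 and Proposition~1\,(i), the linear maps $\Theta_t$ have no
common kernel. So there is a level $t^*$ such that those with
$t\le t^*$ already have none. We use the supremum norm on a small ball
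around $x=0$.

For each large $s$, Proposition~1\,(ii) gives an element $X(s)\ne0$ for
which \thetag5 is $O(x^{r+1})$. Scale it so that
$$
\max_{t\le t^*}e^{-st}\|\Theta_t(X(s))\|=1.
$$
Then $X(s)=O(e^{st^*})$, so the part $t>t^*$ of \thetag5 tends to $0$
as $s\to\infty$. Along a suitable sequence of values of $s$, each
$e^{-st}\Theta_t(X(s))$ with $t\le t^*$ converges to a
limit~$\theta_t$. These limits are not all zero, and their sum is
$O(x^{r+1})$.

For $t'<t\le t^*$, we also have $\Theta_{t'}(e^{-st}X(s))\to0$. The
image of the linear map $(\Theta_{t'})_{t'\le t}$ is finite
dimensional, hence closed. It therefore contains
$(0,\dots,0,\theta_t)$, and we take for $X_t$ a preimage of this
vector.
\enddemo

The terms of higher level in \thetag6 are easy to describe. Let
$U\subset Z$ be a subspace containing $\Lambda_y$. Let $t_0$ be a level
such that the conditions $\Theta_t(X)=0$, $t\le t_0$, imply that
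$v(\xi)=0$ for all $v\in U$. For such an $X$ and for $t>t_0$, we have
$\Theta_t(X)=u_t(z+x)\,v_t(\xi)$.

Now list the non-zero terms of \thetag6 with $t>t_0$ by increasing
level, as $i=1,\dots,m$ (possibly $m=0$). After the corresponding
elements $X_i=(a_i,b_i,c_i)$ have been multiplied by constants, these
terms read
$$
v_i(\xi_i)\,\psi_i\,e^{x_i},\qquad x_i:=v_i(x),\qquad i=1,\dots,m.
\tag7
$$
Here $\psi_i$ is a function of the linear forms in $U$, with
$\psi_i(0)=1$. Moreover $v_i(\xi_i)\ne0$, whereas
$$
v(\xi_i)=0\quad\text{for all }v\in U+\CC v_1+\dots+\CC v_{i-1}.
\tag8
$$
In particular, $v_1,\dots,v_m$ are linearly independent modulo~$U$.

\head
\S\,4. Proof of Theorems~1 and~2
\endhead

By Lemma~1, $\trdeg(k\langle f\rangle/k)\le2g^2+g$. In Steps~1--3 we
suppose that
$$
\trdeg(L_3(f)/\CC)<2g^2+g,
$$
and derive a contradiction from \thetag6 with $r=3$.

Call $y$ {\it general\/} if $\Lambda_y=0$. Then $f_0$ is a constant
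multiple of $e^T$ for some $T\in\Lambda$, which we call the {\it
slope\/} at~$y$. Near $y$, the function $\nu$ coincides with the linear
form~$T$.

If $w=0$ and $T=0$, then $f_0$ is a constant. Replacing $f$ by $f-f_0$
does not change $L_3(f)$, and it makes $\nu(y)$ positive. So we may
assume that $(T,w)\ne(0,0)$ for at least one general~$y$.

\proclaim{Step 1}
If $y$ is general and $(T,w)\ne(0,0)$\rom, then $T$ has rank one and
$g\ge2$.
\endproclaim

Here $\Theta_0(X)=p_T(X)$, and we apply \thetag7 with $U=0$ and
$t_0=0$. By \thetag3 and~\thetag8, for each $i\ge1$ we have $c_i=0$,
$a_i\cdot T=0$, and $a_i\cdot v_j=0$ for $j<i$. Thus
$v_i(\xi_i)=\beta_i+\ell_i$, where $\beta_i$ is a constant and
$\ell_i=a_i\cdot v_i$. Writing $X_0=(a,b,c)$, the relation \thetag6
becomes
$$
p_T(X_0)+\sum_{i=1}^m(\beta_i+\ell_i)e^{x_i}=O(x^4).
\tag9
$$
We have $m\ge1$, since a non-zero polynomial of degree $\le2$ is not
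$O(x^4)$.

The terms of degree $3$ give $\sum x_i^2(\beta_ix_i+3\ell_i)=0$.
Complete the $x_i$ to a system of coordinates. The monomials $x_i^2x_j$
are pairwise distinct, so $\ell_i=-\beta_ix_i/3$ for every~$i$. In
particular $\beta_i\ne0$. The terms of degree $2$ now give
$$
Q_{T,c}=-\frac16\sum_{i=1}^m\beta_ix_i^2.
$$
Apply the derivation $D_{a_m}$. It kills $T,x_1,\dots,x_{m-1}$ and
sends $x_m$ to $-\beta_mx_m/3$. By~\thetag2,
$$
Q_{T,\,a_m\cdot c}=(\beta_mx_m/3)^2\ne0.
$$
So $T\ne0$, and $T$ has rank one by Lemma~2\,(i). If $g=1$, then
$a_m\cdot T=0$ would force $a_m=0$, which contradicts $\ell_m\ne0$.

\proclaim{Step 2}
There is a wall across which the slope changes from $T$ to $T'$\rom,
where $T$ and $T'$ have rank one and are not proportional.
\endproclaim

By Step~1, we have $g\ge2$, every slope has rank $\le1$, and some slope
is non-zero. The function $\nu$ is continuous and locally piecewise
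linear on the cone of positive definite matrices. It is invariant under
$y\mapsto\alpha y\,\trans\alpha$ for $\alpha$ in a subgroup of finite
index of $\operatorname{SL}_g(\ZZ)$, by the modularity of $F_1$
and~$F_2$. Since $g\ge2$, no non-zero linear form has this invariance.
So $\nu$ is not linear.

Hence two domains of linearity of $\nu$, with slopes $T\ne T'$, meet
along an open piece of the hyperplane $(T'-T)(y)=0$. This is our wall.
A non-zero real symmetric matrix which is orthogonal to a positive
definite one is indefinite. Therefore $T'-T$ has rank $\ge2$, and the
assertion follows.

\proclaim{Step 3}
The relation \thetag6 is impossible at a general point of this wall.
\endproclaim

Put $v_0=T'-T$ and $x_0=v_0(x)$. Choose $y$ on the wall with
$\Lambda_y=\Lambda\cap\QQ v_0=\ZZ\varepsilon v_0$. Then
$f_0=e^TR(e^{\varepsilon v_0})$ for a rational function~$R$. This $R$
is not a monomial, because the slopes on the two sides of the wall
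differ. Thus
$$
f_0(z+x)=e^{T(x)+\phi(x_0)},\qquad
\phi'(x_0)=\phi_1+\phi_2x_0+\phi_3x_0^2+\phi_4x_0^3+\dotsb,
$$
where $\phi'$ is a non-constant periodic meromorphic function.

In particular, $\phi'$ is not rational, so its Schwarzian derivative is
not identically zero. We may therefore choose $z$ such that
$$
\phi_1\notin\{0,\tfrac12,1\},\qquad \phi_3^2\ne\phi_2\phi_4.
\tag10
$$
The family of operators \thetag1 is preserved by the substitutions
$x\mapsto\alpha x\,\trans\alpha$, $\alpha\in\operatorname{GL}_g(\CC)$.
So we may assume that $T(x)=x_{11}$ and $T'(x)=x_{22}$. By~\thetag{10},
the matrix
$$
T_*=T+\phi_1v_0=\operatorname{diag}(1-\phi_1,\phi_1,0,\dots,0)
$$
then satisfies the hypotheses of Lemma~2\,(ii).

We have $\Theta_0(X)=p_T(X)+\phi'(x_0)\,v_0(\xi)$. As $\phi'$ is not
rational, this vanishes only if $p_T(X)=0$ and $v_0(\xi)=0$. So
\thetag7 applies with $U=\CC v_0$ and $t_0=0$. For $i\ge1$ we get
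$c_i=0$, and $a_i$ kills $T,v_0,v_1,\dots,v_{i-1}$. In particular
$a_i\cdot T=a_i\cdot T'=0$, which means that the first two rows of
$a_i$ vanish. With $\beta_i$ and $\ell_i$ as in Step~1, and
$X_0=(a,b,c)$, the relation \thetag6 reads
$$
p_T(X_0)+\phi'(x_0)\,v_0(\xi)
+\sum_{i=1}^m(\beta_i+\ell_i)\,\psi_i(x_0)\,e^{x_i}=O(x^4).
\tag11
$$

First reduce \thetag{11} modulo $x_0$. As in Step~1, the terms of
degrees $3$ and $2$ give
$$
\ell_i\equiv-\beta_ix_i/3,\qquad
Q_{T_*,c}\equiv-\frac16\sum_{i=1}^m\beta_ix_i^2
\qquad(\operatorname{mod}x_0).
\tag12
$$
Suppose that some $\beta_i$ is non-zero, and take the largest such~$i$.
Applying $D_{a_i}$, which kills $x_0$ and $T_*$, we obtain
$Q_{T_*,\,a_i\cdot c}\equiv(\beta_ix_i/3)^2$. By Lemma~2\,(ii), the
matrix $v_i$ is supported in the upper left $2\times2$ block. Since the
first two rows of $a_i$ vanish, $\ell_i=a_i\cdot v_i=0$. This
contradicts~\thetag{12}.

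Hence all the $\beta_i$ vanish. Now \thetag{12} gives
$\ell_i=\kappa_ix_0$ for some constants~$\kappa_i$, and it gives $c=0$
by Lemma~2\,(ii). So $p_T(X_0)$ and $v_0(\xi)$ have degree~$\le1$.
Modulo $x_0^2$, the part of degree $3$ of \thetag{11} is then
$\frac12x_0\sum\kappa_ix_i^2$. Hence all the $\kappa_i$ vanish, which
means that $m=0$.

Finally, write $v_0(\xi)=\beta+\ell$, with $\beta$ constant and $\ell$
linear. The terms of degrees $2$ and $3$ of \thetag{11} give
$$
\phi_3\beta x_0+\phi_2\ell=0,\qquad \phi_4\beta x_0+\phi_3\ell=0.
$$
By~\thetag{10}, $\beta=\ell=0$, and then $p_T(X_0)=0$ as well. All the
terms of \thetag6 vanish, contrary to Proposition~2.

\medskip

This proves that $\trdeg(L_3(f)/k)=2g^2+g$. By~\cite{BZ}, the field
$M(f)$ is finitely generated, of the same transcendence degree, and it
contains $L_3(f)$. So it is finite over $L_3(f)$. The next step, with
$r=3$, completes the proof of Theorem~1.

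\proclaim{Step 4}
If $\trdeg(L_r(f)/k)=2g^2+g$\rom, then $k\langle f\rangle=L_{r+1}(f)$.
\endproclaim

Indeed, each element of $L_{r+1}(f)$ is algebraic over $L_r(f)$, and
$\bdelta$ maps $L_r(f)$ into $L_{r+1}(f)$. Differentiating the minimal
polynomial of such an element shows that its derivatives lie
in~$L_{r+1}(f)$.

\proclaim{Step 5}
Proof of Theorem~\rom2.
\endproclaim

Take $\Gamma$ so small that $f$ and $h$ are both modular for it. The
functions $\bdelta^\alpha f^\#$ on $\cG$ are invariant under left
translation by~$\Gamma_f$. If $h\in L_4(f)$, then by Lemma~1 the same
holds for $h^\#$, so $h$ is invariant under~$\Gamma_f$.

For the converse, recall that $L_4(f)$ is a $\bdelta$-stable subfield
of finite index in $\CC(B)$. Choose a smooth affine model $Y$ of it
whose coordinate ring is $\bdelta$-stable and contains~$f^\#$. After
shrinking $Y$, we obtain a finite \'etale map $J\:B^\circ\to Y$, where
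$B^\circ\subset B$ is a dense Zariski open set on which $h^\#$ is
regular. For generic $\gamma$, distinct cosets
$\Gamma\sigma\subset\Gamma_f$ give distinct points
$\Gamma\sigma\gamma$ of one fibre of~$J$. So $[\Gamma_f:\Gamma]$ is
finite.

Suppose that $J(\Gamma\gamma)=J(\Gamma\gamma')$, and put
$\sigma=\gamma'\gamma^{-1}\in G$. We claim that $\sigma\in\Gamma_f$.
All the $\bdelta^\alpha f^\#$ are regular functions on~$Y$, so
$f|\gamma$ and $f|\gamma'$ have the same Taylor series at~$0$. Hence
$f|\sigma=f$ near $\gamma\cdot0$, and
$J(\Gamma\sigma\gamma_1)=J(\Gamma\gamma_1)$ for all $\gamma_1$
near~$\gamma$. Since $J$ is \'etale, $\sigma$ is locally constant on
the preimage of $B^\circ\times_YB^\circ$ in $\cG\times\cG$.

Let $W$ be the component of $B^\circ\times_YB^\circ$ containing our
pair. A loop in $W$ lifts to a path from $(\gamma,\gamma')$ to
$(\alpha\gamma,\alpha'\gamma')$, with $\alpha,\alpha'\in\Gamma$. By
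local constancy, $\sigma\alpha\sigma^{-1}=\alpha'$. The first
projection $W\to B^\circ$ is a finite covering, and
$\pi_1(B^\circ)\to\Gamma$ is onto. So these $\alpha$ form a subgroup of
finite index of~$\Gamma$. Being Zariski dense in $G$, this subgroup
spans the algebra of rational matrices of order~$2g$.

It follows that $\sigma$ normalises that algebra. By the
Skolem--Noether theorem,
$$
\sigma=\mu^{-1/2}\sigma_0,
\tag13
$$
where $\sigma_0$ is a rational symplectic similitude with
multiplier~$\mu$. As $\sigma_0$ sends the point $\gamma\cdot0$ of
$\fH_g$ to the point $\gamma'\cdot0$ of $\fH_g$, we have $\mu>0$. Thus
$\sigma$ is real, and $\sigma\in\Gamma_f$ by analytic continuation.
This proves the claim. (Commensurators enter in the same way for the
$j$-function in~\cite{FS}.)

If $h$ is invariant under $\Gamma_f$, the claim shows that $h^\#$ is
constant on the fibres of~$J$. Hence $h\in\CC(Y)=L_4(f)$.

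Finally, let $f$ have level one, and let $\sigma\in\Gamma_f$. Since
$\Sp_{2g}(\ZZ)$ has finite index in $\Gamma_f$, the element $\sigma$
commensurates it. So $\sigma$ again has the form~\thetag{13}, and we
can take $\sigma_0$ integral and primitive. Multiplying on both sides
by elements of $\Sp_{2g}(\ZZ)$, we may assume that $\sigma_0$ is
diagonal, with first entry~$1$. Some power of $\sigma$ is integral, so
$\mu=1$. Therefore $\Gamma_f=\Sp_{2g}(\ZZ)$.

The criterion just proved now shows that $L_4(f)$ contains all modular
functions of level one. Being $\bdelta$-stable, it contains~$M$.
Conversely, the same criterion gives $f\in L_4(\lambda)\subset M$ for
any non-constant modular function $\lambda$ of level one. Hence
$L_4(f)=M$.

\remark{Remark}
Theorems~1 and~3 determine the least order which works for all forms
of all degrees. Two finer questions are not settled here. We do not
know whether the order $2$ suffices for {\it every\/} non-constant form
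when $g\ge3$, or for every non-constant modular function when $g=2$.
Nor do we know whether $k\langle f\rangle=L_3(f)$ always holds.
\endremark

\head
\S\,5. Thetanulls and derivatives of order two
\endhead

We now prove Theorem~3. For an even characteristic $(\epsilon',
\epsilon'')\in\{0,1\}^{2g}$, the thetanull
$$
\vartheta(\tau)=\sum_{m\in\ZZ^g+\epsilon'/2}
\exp\bigl(\pi i\,\trans m\tau m+\pi i\,\trans m\epsilon''\bigr)
$$
is non-zero, and its square is a modular form of weight~$1$ for a
congruence subgroup (see~\cite{I}).

\demo{Proof of Theorem~\rom{3\,(i)}}
The derivation $\delta_{jl}$ multiplies the term of index $m$
by~$m_jm_l$. Hence
$\delta_{11}\delta_{22}\vartheta=\delta_{12}^2\vartheta$. For $g=2$,
this is a linear relation between the ten derivatives of $\vartheta$ of
order~$\le2$. These generate a field containing $L_2(\vartheta^2)$,
whose transcendence degree is thus at most~$9$.
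\enddemo

\demo{Proof of Theorem~\rom{3\,(ii)}}
Up to constants, $\Sp_{2g}(\ZZ)$ permutes the eighth powers of the even
thetanulls transitively (see~\cite{I}). It acts on $B$ by automorphisms
commuting with~$\bdelta$. Also, raising $f$ to a power does not change
the transcendence degree of~$L_2(f)$. By Lemma~1, it is therefore
enough to treat the thetanull of characteristic zero, and the forms of
level one.

Put $e_0=e_1+\dots+e_g$. In both cases $w>0$, and there is a $\kappa>0$
(namely $\frac12$ or~$1$) with the following properties. The Fourier
exponents of $f$ are $\kappa$ times half-integral matrices. The
coefficients of $f$ at $0$ and at
$$
q_j=\kappa\,e_j\trans{e_j},\qquad j=0,1,\dots,g,
$$
are non-zero. Let $U$ be the span of the $q_j$. It has dimension $g+1$,
and in each of its elements all the off-diagonal entries are equal.

We first choose the direction~$y$. Put $r_0=0$ and $r_j=e_j$ for
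$j\ge1$, and define a positive definite matrix $y_0$ by
$$
v(y_0)=\sum_{0\le j<l\le g}v[r_j-r_l].
$$
Let $v\ne0$ be half-integral and positive semi-definite. The summands
are then non-negative integers, and the condition $v[r_j-r_l]=0$
defines an equivalence relation on $\{0,\dots,g\}$ with at least two
classes. Hence $v(y_0)\ge g$. Equality holds only if the classes are
some $\{j\}$ and its complement, and all non-zero summands equal~$1$.
This means that $v=e_j\trans{e_j}$.

Now take $y$ close to $y_0$ and generic in $y_0+U^\perp$, so that
$\Lambda_y\subset U$. In~\thetag4, the function $f_0$ is constant. At
the first positive level $t_0$, the function $u_{t_0}$ is a linear
combination of the $e^{q_j}$ with non-zero coefficients.

Suppose that $\trdeg(L_2(f)/\CC)<2g^2+g$, and consider \thetag6 with
$r=2$. The term of level $0$ is $p_0(X_0)$, a polynomial of
degree~$\le1$. The element $X_{t_0}=(a,b,c)$ satisfies
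$w\Tr(a+cx)=0$, so $c=0$ and $\Tr a=0$. Its term is
$$
\sum_{j=0}^g\epsilon_j\bigl(q_j(b)+(a\cdot q_j)(x)\bigr)e^{q_j(x)},
\qquad \epsilon_j\ne0.
$$
The exponentials $e^{q_j}$ are linearly independent over the
polynomials. So \thetag7 applies with these $U$ and~$t_0$. Moreover
$c_i=0$, and $a_i\cdot q_j=0$ for all $j$, whence $a_i=0$. The terms of
higher level are therefore $\beta_i\psi_ie^{x_i}$, with constants
$\beta_i\ne0$.

Restricting the part of degree $2$ of \thetag6 to $U^\perp$, we get
$\sum\beta_ix_i^2=0$ on~$U^\perp$. Since the $x_i$ are independent
modulo $U$, there are no terms of higher level. The part of degree $2$
now reads
$$
\sum_{j=0}^g\epsilon_j\,q_j(x)
\bigl(\tfrac12q_j(b)\,q_j(x)+(a\cdot q_j)(x)\bigr)=0.
\tag14
$$
As the $q_j$ are linearly independent, this forces $a\cdot q_j\in U$
for every~$j$.

For $j\ge1$, the matrix $a\cdot q_j$ is supported in the $j$-th row and
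column. Since $g\ge3$, one of its off-diagonal entries vanishes, and
hence all of them do. It follows that $a$ is diagonal. The off-diagonal
entries of $a\cdot q_0$ are then the $\kappa(a_{jj}+a_{ll})$. They are
all equal, and $g\ge3$, so $a$ is scalar. As $\Tr a=0$, we get $a=0$.

By~\thetag{14}, $q_j(b)=0$ for all $j$, so the term of level $t_0$
vanishes. The term of level $0$ is then both of degree $\le1$ and
$O(x^3)$, so it vanishes too. This contradicts Proposition~2. The
equality $k\langle f\rangle=L_3(f)$ follows from Step~4 of~\S\,4.
\enddemo

For $g=3$, the assertion on thetanulls is closely related to the
classical correspondence of Scorza between plane quartics and curves of
genus $3$ with an even theta characteristic. Indeed, the Scorza quartic
can be written in terms of the derivatives of a theta function at the
origin (see~\cite{FI}).

\Refs
\widestnumber\key{BCFN}

\ref\key BCFN
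\by D.~Bl\'azquez-Sanz, G.~Casale, J.~Freitag, and J.~Nagloo
\paper A differential approach to Ax--Schanuel, I
\paperinfo arXiv:2102.03384
\endref

\ref\key BZ
\by D.~Bertrand and W.~Zudilin
\paper On the transcendence degree of the differential field generated
by Siegel modular forms
\jour J. Reine Angew. Math. \vol 554 \yr 2003 \pages 47--68
\endref

\ref\key F
\by T.~J.~Fonseca
\paper Higher Ramanujan equations and periods of abelian varieties
\paperinfo arXiv:1807.11044
\endref

\ref\key FI
\by G.~Farkas and E.~Izadi
\paper Szeg\H o kernels and Scorza quartics on the moduli space of spin
curves
\paperinfo arXiv:2409.13303
\endref

\ref\key FS
\by J.~Freitag and T.~Scanlon
\paper Strong minimality and the $j$-function
\paperinfo arXiv:1402.4588
\endref

\ref\key I
\by J.~Igusa
\book Theta functions
\publ Springer \yr 1972
\endref

\ref\key M
\by K.~Mahler
\paper On algebraic differential equations satisfied by automorphic
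functions
\jour J. Austral. Math. Soc. \vol 10 \yr 1969 \pages 445--450
\endref

\ref\key MPT
\by N.~Mok, J.~Pila, and J.~Tsimerman
\paper Ax--Schanuel for Shimura varieties
\jour Ann. of Math. \vol 189 \yr 2019 \pages 945--978
\endref

\ref\key PS
\by J.~Pila and T.~Scanlon
\paper Effective transcendental Zilber--Pink for variations of Hodge
structures
\paperinfo arXiv:2105.05845
\endref

\ref\key Ra
\by R.~A.~Rankin
\paper The construction of automorphic forms from the derivatives of a
given form
\jour J. Indian Math. Soc. \vol 20 \yr 1956 \pages 103--116
\endref

\ref\key Re
\by H.~L.~Resnikoff
\paper On differential operators and automorphic forms
\jour Trans. Amer. Math. Soc. \vol 124 \yr 1966 \pages 334--346
\endref

\ref\key Si
\by I.~M.~Singer
\paper Infinitesimally homogeneous spaces
\jour Comm. Pure Appl. Math. \vol 13 \yr 1960 \pages 685--697
\endref

\endRefs
\enddocument
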